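\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\gap}{\operatorname{gap}}

\title[Sharp modulus of continuity and negative Jacobians]{The sharp modulus of continuity of orientation preserving homeomorphisms with a.e.\ negative Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 26B10, 26B35}
\keywords{approximately differentiable homeomorphisms, sign of the Jacobian, modulus of continuity, Sobolev homeomorphisms}

\begin{document}

\begin{abstract}
Let $m=\lfloor n/2\rfloor$. We prove that a homeomorphism of the $n$-dimensional cube which is the identity on the boundary, has modulus of continuity $C\phi$ and has negative approximate Jacobian a.e.\ exists if and only if $\int_0^1(t/\phi(t))^m\,dt/t<\infty$. If the homeomorphism must also belong to $W^{1,p}$, $1\le p<m$, the same holds with the exponent $m-p$. In particular, such Sobolev homeomorphisms exist for all $1\le p<\lfloor n/2\rfloor$, which answers a question of Hencl.
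\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
An orientation preserving homeomorphism between domains in $\R^n$ has nonnegative Jacobian wherever it is differentiable. If it is Lipschitz, the Jacobian is therefore nonnegative a.e. In this paper we find exactly how far the Lipschitz condition can be relaxed before this conclusion fails for the approximate Jacobian.

A mapping $F$ is \emph{approximately differentiable} at $x$ if its restriction to some measurable set of density one at $x$ is differentiable at $x$. The determinant of this derivative is denoted by $J_F(x)$. The mapping has the \emph{Lusin property} (N) if the images of null sets are null. A \emph{modulus of continuity} is a continuous, strictly increasing, concave function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. We write $F\in C^\phi$ if $|F(x)-F(y)|\le C\phi(|x-y|)$ for some $C$. Throughout the paper $n\ge2$ and
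$$
Q=[0,1]^n,\qquad m=\Big\lfloor\frac n2\Big\rfloor,\qquad
I_q(\phi)=\int_0^1\Big(\frac{t}{\phi(t)}\Big)^q\,\frac{dt}{t}.
$$

Goldstein and Haj\l asz \cite{GH1} found a measure preserving homeomorphism of $Q$, equal to the identity on $\partial Q$, with $J_F=-1$ a.e. Together with Grochulska \cite{GGH} they later prescribed much more general approximate derivatives. Concerning the modulus of continuity, they proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{GH2}}]\label{old}
Suppose that $I_1(\phi)<\infty$ and that $t^{-\alpha}\phi(t)$ increases on $(0,1)$ for some $\alpha\in(0,1)$. Then there is a homeomorphism $F$ of $Q$ with the property {\rm(N)} such that $F|_{\partial Q}=\id$, $J_F<0$ a.e., and $F,F^{-1}\in C^\phi$.
\end{theorem}

There is a parallel line of work on Sobolev homeomorphisms. Hencl and Mal\'y \cite{HM} showed that an orientation preserving $W^{1,p}$ homeomorphism has $J_F\ge0$ a.e.\ if $p>m$, or if $n\le 3$ and $p\geq 1$. For $n\ge4$ the Jacobian can change sign when $p=1$ \cite{HV}, and more generally when $1\le p<m$ \cite{CHT}. Campbell, D'Onofrio and Hencl \cite{CDH} obtained $J_F<0$ a.e., with identity boundary values, for $n=4$ and $p<3/2$. These results leave two questions. The second is posed as an open problem in \cite[Section 4]{H}.

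\smallskip
\noindent{\sc Question 1.} \emph{For which $\phi$ does the conclusion of Theorem~\ref{old} hold?}

\smallskip
\noindent{\sc Question 2.} \emph{Is there, for all $n\ge4$ and $1\le p<m$, a $W^{1,p}$ homeomorphism with identity boundary values and $J_F<0$ a.e.\ in $Q$?}
\smallskip

We answer both. Our main result is the following characterization.

\begin{theorem}\label{main}
For a modulus of continuity $\phi$ the following are equivalent.
\begin{itemize}
\item[(a)] $I_m(\phi)<\infty$.
\item[(b)] There is a homeomorphism $F$ of $Q$ onto itself such that
\begin{itemize}
\item[$\bullet$] $F|_{\partial Q}=\id$,
\item[$\bullet$] $F$ and $F^{-1}$ have the property {\rm(N)},
\item[$\bullet$] $F$ is approximately differentiable with $J_F<0$ a.e.,
\item[$\bullet$] $F,F^{-1}\in C^\phi$.
\end{itemize}
\item[(c)] Some orientation preserving homeomorphism $F\in C^\phi$ between domains in $\R^n$ is approximately differentiable with $J_F<0$ on a set of positive measure.
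\end{itemize}
\end{theorem}

\begin{theorem}\label{sob}
Let $n\ge4$ and $1\le p<m$. If we require in addition that $F\in W^{1,p}$, then each of {\rm(b)} and {\rm(c)} is equivalent to $I_{m-p}(\phi)<\infty$.
\end{theorem}

Thus the second hypothesis of Theorem~\ref{old} is never needed, and the first is optimal exactly when $n=2,3$. Note that (c) assumes nothing about $F^{-1}$ or the property (N).

If $\phi(t)=t\log^a(1/t)$ near zero, then (a) means $a>1/m$. So an orientation preserving log-Lipschitz homeomorphism can have negative Jacobian on a set of positive measure if and only if $n\ge4$. Taking $a>1/(m-p)$ in Theorem~\ref{sob} answers Question~2 positively, with $F$ and $F^{-1}$ H\"older continuous for every exponent less than $1$. We do not treat the borderline case $p=m\geq 2$ (see \cite{GH3}), and we do not claim that our homeomorphisms preserve measure.

\subsection{How to prove the main result}
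We prove both theorems together. To this end we allow $p=0$, which means that no Sobolev regularity is required.

Necessity starts from the linking number argument of \cite{HM}. It forces $F$ to deviate from its tangent map on the $m$-skeleton of every small grid placed at a point where $J_F<0$. Each dyadic scale then uses up a definite amount of measure, or of energy, and we add these amounts. A different summation over scales is used for $BV$ maps in \cite{P}.

For sufficiency we need a building block. We say that $\Phi$ \emph{reverses} a compact set $K$ if it agrees on $K$ with a bi-Lipschitz map of a neighborhood of $K$ whose Jacobian is negative a.e. In that case $\Phi$ is approximately differentiable with $J_\Phi<0$ a.e.\ in $K$.

\begin{proposition}\label{block}
Let $p=0$ or $1\le p<m$, and let $I_{m-p}(\phi)<\infty$. Then there are a homeomorphism $\Phi$ of $Q$, equal to the identity near $\partial Q$, and a compact set $K\subset\operatorname{int}Q$ with $|K|>0$, such that
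\begin{itemize}
\item $\Phi$ reverses $K$ and is locally bi-Lipschitz outside $K$,
\item $\Phi,\Phi^{-1}\in C^\phi$,
\item if $p\ge1$, then $\Phi\in W^{1,p}$ and $\int_{Q\setminus K}|D\Phi|^p<\frac14$.
\end{itemize}
\end{proposition}

Following \cite{GH2}, we apply this to a modulus $\psi=o(\phi)$ and exhaust $Q$ by small copies of $K$. The idea of making such an iteration converge in $W^{1,p}$ through an energy bound outside $K$ comes from \cite{CDH}.

\subsection{How to prove Proposition~\ref{block}}
The Cantor set in \cite{GH2} is obtained by removing, at the scale $2^{-k}$, walls of relative thickness about $\delta_k=2^k\phi^{-1}(2^{-k})$. This requires $\sum\delta_k<\infty$. We remove only neighborhoods of the faces of codimension $m$ of the dyadic cubes. What is left is a Menger sponge $K$, and $\sum\delta_k^m<\infty$ is enough to give it positive measure.

At each scale the complement of these holes can be squeezed into a thin neighborhood $U$ of the dual $(m-1)$-skeleton, and $U$ carries a reflection $\rho$. Since $2(m-1)<n-1$, the skeleton of the next scale can be moved into the mirror of $\rho$. A conjugation therefore turns the reflection of one scale into that of the next. In the limit we get a reflection which fixes $K$ pointwise. Coordinatewise squeezing, and flattening a skeleton along a transversal direction, are ideas from \cite{HV,CHT}. Here we repeat them at every scale, in such a way that the Lipschitz constants of different steps are never multiplied.

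\subsection{Structure of the paper}
Section~\ref{aux} contains the lemmata, including the passage from one scale to the next. Proposition~\ref{block} is proved in Section~\ref{secblock}, and the two theorems in Section~\ref{secmain}.

\section{Auxiliary lemmata}\label{aux}

From now on $|x|=\max_i|x_i|$, and distances and matrix norms refer to this norm. Constants $C,c>0$ depend only on $n$ unless we say otherwise. We put $r_k=2^{-k}$ and $f^{[k]}(x)=r_kf(x/r_k)$.

Suppose that a continuous map on a convex set satisfies $|f(x)-f(y)|\le\omega(|x-y|)$ both on a set $E$ and on its complement, with $\omega$ continuous and nondecreasing. Splitting segments at points of $\partial E$ gives this estimate everywhere with $2\omega$, and with $\omega$ itself if $\omega$ is linear. We call this \emph{gluing}.

\begin{lemma}\label{moduli}
Let $\phi$ be a modulus of continuity and $q>0$.
\begin{itemize}
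\item[(a)] The numbers $\phi^{-1}(r_k)/r_k$, defined for large $k$, are nonincreasing. Their $q$-th powers are summable if and only if $I_q(\phi)<\infty$.
\item[(b)] If $I_q(\phi)<\infty$, there is a modulus of continuity $\psi$ with $\psi(t)\ge t$, $I_q(\psi)<\infty$ and $\psi(t)/\phi(t)\to0$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s_k=\phi^{-1}(r_k)$. Convexity of $\phi^{-1}$ gives $s_{k+1}\le s_k/2$. Hence the part of $I_q(\phi)$ over $[s_{k+1},s_k]$ is comparable to $(s_k/r_k)^q$.

(b) By dominated convergence there are $A_j\ge1$ such that $\psi_j(t)=2^{-j}\phi(t)+A_jt$ satisfies $I_q(\psi_j)\le2^{-j}$. Let $\psi=\inf_{j\ge0}\psi_j$. It is concave, $\psi(t)-t$ is nondecreasing, and $t\le\psi\le\psi_0$, so $\psi$ is a modulus of continuity. Also $I_q(\psi)\le\sum_jI_q(\psi_j)<\infty$. The monotone function $t/\phi(t)$ tends to $0$ at $0$, because $I_q(\phi)<\infty$. Thus $\limsup_{t\to0}\psi/\phi\le2^{-j}$ for every $j$.
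\end{proof}

The next lemma lets the parameters of a homeomorphism vary from point to point.

\begin{lemma}\label{freeze}
Let $H_a$, $a\in\mathcal P\subset\R^l$, be Lipschitz homeomorphisms of $\R^n$ with
$$|H_a^{-1}(z)-H_{a'}^{-1}(z')|\le A(|z-z'|+|a-a'|).$$
If $a:\R^n\to\mathcal P$ is $\frac1{2A}$-Lipschitz, then $H(x)=H_{a(x)}(x)$ is a homeomorphism of $\R^n$, its inverse is $2A$-Lipschitz, and
$$|H(x)-H(y)|\le2\Lip(H_{a(x)})\,|x-y|.$$
\end{lemma}

\begin{proof}
The equation $H(x)=z$ says that $x$ is the fixed point of the contraction $x\mapsto H_{a(x)}^{-1}(z)$, so $H$ is bijective. If $z=H(x)$ and $z'=H(y)$, then $|x-y|\le A|z-z'|+\frac12|x-y|$. Moreover, $y'=H_{a(x)}^{-1}(z')$ satisfies $|y'-y|\le\frac12|x-y|$, and $|z-z'|\le\Lip(H_{a(x)})|x-y'|$.
\end{proof}

Let $d(x)$ be the $m$-th smallest of the numbers $\dist(x_i,\Z)$, and let
$$Y=\{d=0\},\qquad X=\{d=\tfrac12\},\qquad d_k=d^{[k]}=\dist(\cdot,r_kY).$$
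Then $d_{k+1}\le d_k$. The set $Y$ is the $(n-m)$-skeleton of the unit grid. The set $X$ is the dual $(m-1)$-skeleton: it consists of the points with at most $m-1$ coordinates outside $\frac12+\Z$.

Let $\mathcal S$ be the convex set of odd increasing homeomorphisms $\theta$ of $\R$ with $\theta(t+1)=\theta(t)+1$. They fix $0$ and $\frac12$ and are determined by their values on $[0,\frac12]$. We let them act on $\R^n$ coordinatewise, so that
\begin{equation}\label{dtheta}
d(\theta(x))=\theta(d(x)).
\end{equation}

Put $e=(1,\dots,1)$ and $\pi(x)=x-x_ne$. A closed set $Z$ is a \emph{local graph} if there are $c_0,L>0$ with $|z-z'|\le L|\pi(z-z')|$ for all $z,z'\in Z$ such that $|z-z'|\le c_0$. Two nearby points of $X$ have a common coordinate, because $2(m-1)<n$. Hence $X$ is a local graph with $L=2$. The same holds for the image of $\frac12X$ under any bi-Lipschitz $\theta\in\mathcal S$.

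\begin{lemma}\label{ext}
Let $f$ be an $\ell$-Lipschitz function on a local graph $Z$. Put $A=L(\ell+1)$ and let $0<\eta\le c_0/(16A+4)$. Then
$$\tilde f(x)=\min\{f(z)+A|\pi(x-z)|:\ z\in Z,\ |z-x|\le c_0/2\}$$
extends $f$ to $\{\dist(\cdot,Z)<\eta\}$, and $|\tilde f(x)-\tilde f(y)|\le A|\pi(x-y)|$ when $|x-y|\le\eta$. In particular, $\tilde f$ is locally constant in the direction $e$.
\end{lemma}

\begin{proof}
Let $z_0\in Z$ be nearest to $x$. The minimized expression at $z$ exceeds its value at $z_0$ by at least
$$-\ell|z-z_0|+A|\pi(z-z_0)|-2A|\pi(x-z_0)|\ge|z-z_0|-4A|x-z_0|.$$
So every minimizer satisfies $|z-x|\le(4A+1)\dist(x,Z)<c_0/4$. This gives $\tilde f=f$ on $Z$. It also shows that a minimizer for $x$ is a competitor for $y$, and conversely, which gives the estimate.
\end{proof}

The formula shows that $\tilde f$ is piecewise linear if $Z$ and $f$ are. Since the constraint is inactive at the minimizers, $\tilde f$ varies continuously when $Z$ and $f$ do.

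Sets, functions and vector fields are called \emph{periodic} if they are invariant under $\Z^n$, and transformations are called periodic if they commute with $\Z^n$. An \emph{isotopy} is a family $P_s$, $0\le s\le1$, of periodic homeomorphisms of $\R^n$ with $P_0=\id$, such that $P_s(x)$ and $P_s^{-1}(x)$ are Lipschitz in $(s,x)$. It is \emph{supported in} $U$ if $P_s=\id$ outside $U$.

A continuous periodic time-dependent vector field which is uniformly Lipschitz in $x$ generates an isotopy. Suppose that the trajectories of a closed periodic set stay in an open periodic set $U$. After multiplying the field by a cutoff function, we get an isotopy supported in $U$ which moves this set in the same way.

The following lemma replaces the exchange of cubes used in \cite{GH2}.

\begin{lemma}\label{model}
There are numbers $0<a_0<a_1<a_2<a_3<\frac12$, an open periodic set $U$, a periodic Lipschitz involution $\rho$ of $U$ with $J_\rho=-1$ a.e., a smooth diffeomorphism $\lambda\in\mathcal S$, and an isotopy $P_s$ supported in $U$, such that
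\begin{itemize}
\item[(a)] $\{d\ge a_2\}\subset U\subset\{d>a_1\}$,
\item[(b)] $\lambda$ maps $[a_0/2,a_1/2]$ affinely onto $[a_2,a_3]$,
\item[(c)] $\Gamma=P_1\circ\lambda$ maps $\frac12U$ into $U$, and $\Gamma\circ\rho^{[1]}=\rho\circ\Gamma$ on $\frac12U$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. The reflection.} Apply Lemma~\ref{ext} to $f(z)=z_n$ on $X$, with $\eta<\frac14$. The function $h(x)=x_n-\tilde f(x)$ is periodic, Lipschitz and piecewise linear. It vanishes on $X$, and $h(x+te)=h(x)+t$ along segments in its domain.

Triangulate the polyhedron $\{h=0,\ \dist(\cdot,X)\le\eta/2\}$ periodically, with mesh less than $\eta/4$, so that $X$ is a full subcomplex (see \cite[Chapters 2, 3]{RS}). Let $g$ be affine on the simplices, equal to $0$ at the vertices in $X$ and to $1$ at the other vertices. Fullness means that $g^{-1}(0)=X$. Put
\begin{gather*}
W=\{g<\tfrac12\},\qquad U=\{w+te:\ w\in W,\ |t|<\eta/4\},\\
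\rho(w+te)=w-te.
\end{gather*}
The coordinates of $x=w+te$ are the Lipschitz functions $t=h(x)$ and $w=\Pi(x):=x-h(x)e$. The set $W$ lies within $\eta/4$ of $X$, so it is open in $\{h=0\}$. Hence $U$ is an open neighborhood of $X$. Also $\rho(x)=x-2h(x)e$ and $J_\rho=1-2\partial_eh=-1$.

Since $d>\frac14$ on $\overline U$, (a) holds with $a_1=\frac14$ and some $a_2$. Choose any $a_0$, $a_3$ and $\lambda$ as in the statement and (b). Write $X',W',U'$ for $\frac12X,\frac12W,\frac12U$. We have $d\ge d_1>a_1/2$ on $\overline{U'}$, so $\lambda(\overline{U'})\subset U$ by \eqref{dtheta}.

Call a map \emph{admissible} if it equals $P_1\circ\lambda$ for some isotopy supported in $U$. Admissible maps send $\overline{U'}$ into $U$. Call $j$ \emph{vertical near} $Z$ if $j(x+te)=j(x)+te$ whenever $\dist(x,Z)$ and $|t|$ are small enough.

\smallskip
\emph{Step 2. There is an admissible map which equals $\lambda$ on $X'$ and is vertical near $X'$.}
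Let $\xi_s$ be the smooth field generating $\lambda_s=(1-s)\id+s\lambda$. The sets $\lambda_s(X')$ are local graphs with uniform constants. Fix a small $\eta_1$. Lemma~\ref{ext} and a cutoff give a periodic Lipschitz field $\tilde\xi_s$ which is locally constant in the direction $e$ within $\eta_1/2$ of $\lambda_s(X')$, and which equals $\xi_s$ both on $\lambda_s(X')$ and at distance at least $\eta_1$ from it.

Let $j_\tau$ be the time-one map of $(1-\tau)\xi_s+\tau\tilde\xi_s$. Then $j_\tau=\lambda$ on $X'$ and at distance at least $C\eta_1$ from $X'$. For small $\eta_1$ this includes the complement of $U'$. By Gronwall's inequality, $j_\tau\circ\lambda^{-1}$ is an isotopy, and it is supported in $U$. A trajectory of $\tilde\xi_s$ starting near $X'$ remains a trajectory after a small translation along $e$. So $j_1$ is vertical near $X'$.

\smallskip
\emph{Step 3. There is an admissible map $j$, vertical near $X'$, such that $\Pi\circ j$ is injective on $X'$.}
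Triangulate the $(m-1)$-dimensional polyhedron $Z=\lambda(X')$ periodically, with mesh less than $\frac14$. Let $\gamma$ be a small periodic vector field on $Z$, affine on the simplices. The sets $Z_s=(\id+s\gamma)(Z)$ lie in $U$ and are local graphs with uniform constants. Extend the velocity of this motion by Lemma~\ref{ext} and cut it off. As in Step 2, the time-one map is vertical near $Z$. Let $j$ be $j_1$ followed by this map, so that $j(X')=Z_1$.

Two simplices whose union has diameter less than $1$ have at most $2m\le n$ vertices together, and these are distinct modulo $\Z^n$. For generic $\gamma$ the images of these vertices under $\pi\circ(\id+\gamma)$ are affinely independent in $\pi(\R^n)\cong\R^{n-1}$. Then $\pi\circ(\id+\gamma)$ is injective on each such union. Two points of $Z_1$ with the same image under $\Pi$ have the same image under $\pi$ and are at distance less than $\frac18$. Hence they coincide.

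\smallskip
\emph{Step 4. There is an admissible map $\tilde\jmath$ with $\tilde\jmath\circ\rho^{[1]}=\rho\circ\tilde\jmath$ near $X'$.}
Let $W_0=\{w\in W':\dist(w,X')\le\eta_2\}$ with $\eta_2$ small. We claim that $\Pi\circ j$ is bi-Lipschitz on $W_0$. If $w,w'\in W_0$ are close and $t$ is the last coordinate of $j(w)-j(w')$, then
\begin{align*}
2|\Pi j(w)-\Pi j(w')|&\ge|\pi(j(w)-j(w'))|\\
&=|j(w)-j(w'+te)|\ge c|w-w'|.
\end{align*}
In the last step we used that $j^{-1}$ and the projection of $U'$ onto $W'$ are Lipschitz. For pairs at distance bounded below, a lower bound holds on $X'$ by injectivity and periodicity. It persists on $W_0$, for small $\eta_2$, by uniform continuity. This proves the claim.

Consequently there is a periodic Lipschitz function $\mu$ on $\R^n$ with $\mu(\Pi j(w))=h(j(w))$ for $w\in W_0$. Let $w\in W_0$ and $|t|\le\eta_2$. In unit time, the field $-\mu(\Pi(x))e$ moves $j(w+te)=j(w)+te$ along a segment in $U$ to $\Pi j(w)+te$. We get an admissible map with $\tilde\jmath(w+te)=\Pi j(w)+te$, as required.

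\smallskip
\emph{Step 5. Shrinking $U'$.}
Define a flow on $\overline U$ as follows. At time $s\geq 0$, multiply by $2^{-s}$ both $t$ and the barycentric coordinates of $w$ at the vertices outside $X$, and normalize the barycentric coordinates again. This flow maps $\overline U$ into itself, commutes with $\rho$, and brings $\overline U$ uniformly close to $X$ as $s\to\infty$. Its velocity is continuous and piecewise polynomial in $(w,t)$, hence Lipschitz.

Rescale the flow to $\overline{U'}$. Let $S$ be its map at a time so large that $S(\overline{U'})$ lies in the neighborhood from Step 4. Pushing the velocity forward by $\lambda$, extending it and cutting it off, we find an isotopy $P'_s$ supported in $U$ with $P'_1\circ\lambda=\lambda\circ S$ on $U'$. Write $\tilde\jmath=P''_1\circ\lambda$ and put $P_s=P''_s\circ P'_s$. Then $\Gamma=\tilde\jmath\circ S$ on $U'$, which gives (c).
\end{proof}

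We fix these objects once and for all. For a finite sequence $b$ with $0<b_0<b_1<\cdots$, let $\gap b=\min\{b_0,b_1-b_0,\dots\}$. If $b=(b_0,\dots,b_3)$ and $b_3\le\frac14$, let $\theta_b\in\mathcal S$ map $b_i$ to $a_i$ and be affine on the five intervals into which the $b_i$ divide $[0,\frac12]$. Then
\begin{equation}\label{slopes}
c\le\theta_b'\le\frac1{\gap b},\qquad|\theta_b^{-1}-\theta_{b'}^{-1}|\le|b-b'|.
\end{equation}

\begin{lemma}\label{trans}
For $0<b_0<\dots<b_5\le\frac18$ put $\theta=\theta_{(b_0,\dots,b_3)}$ and $\hat\theta=\theta^{[1]}_{2(b_2,\dots,b_5)}$. There are homeomorphisms $H_{b,\chi}$ of $\R^n$, $0\le\chi\le1$, such that
\begin{itemize}
\item[(a)] $\Lip H_{b,\chi}\le C/\gap b$, $|H_{b,\chi}-\id|\le C$, and $H_{b,\chi}^{-1}(z)$ is $C$-Lipschitz in $(b,\chi,z)$,
\item[(b)] $H_{b,\chi}(x)=\theta(x)$ if $\chi=0$ or $\theta(x)\notin U$,
\item[(c)] $H_{b,1}(x)=\Gamma(\hat\theta(x))$ if $\hat\theta(x)\in\frac12U$.
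\end{itemize}
\end{lemma}

\begin{proof}
Let $\vartheta_{b,\tau}=(1-\tau)\theta+\tau\,\lambda\circ\hat\theta\in\mathcal S$ for $0\le\tau\le1$. Its slopes lie between $c$ and $C/\gap b$. The second inequality in \eqref{slopes} amounts to $\theta_{b'}(t)\le\theta_b(t+|b-b'|)$ for all $b,b',t$. In this form it passes to $\hat\theta$, to $\lambda\circ\hat\theta$ and to $\vartheta_{b,\tau}$. Hence $\vartheta_{b,\tau}^{-1}(z)$ is $C$-Lipschitz in $(b,\tau,z)$.

For an interval $I$, let $s_I$ be the continuous function which is affine on $I$, equals $0$ to the left of $I$ and equals $1$ to the right. Define
$$T(x)=\vartheta_{b,\tau(x)}(x),\qquad\tau(x)=\chi\,s_{[b_2,b_3]}(d(x)),\qquad H_{b,\chi}=P_\chi\circ T.$$
Clearly $\Lip T\le C/\gap b$. By Lemma~\ref{model}(b), every $\vartheta_{b,\tau}$ maps $[b_2,b_3]$ affinely onto $[a_2,a_3]$. So \eqref{dtheta} gives
$$s_{[a_2,a_3]}(d(\vartheta_{b,\tau}(x)))=s_{[b_2,b_3]}(d(x))\quad\text{for all $\tau$ and $x$.}$$
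It follows that $T$ is bijective and $T^{-1}(z)=\vartheta_{b,\tau}^{-1}(z)$ with $\tau=\chi\,s_{[a_2,a_3]}(d(z))$. This proves (a).

The case $\chi=0$ of (b) is clear. If $\theta(x)\notin U$, then $d(x)<b_2$, so $T(x)=\theta(x)$, and $P_\chi$ fixes this point. Finally, if $\hat\theta(x)\in\frac12U$, then $d(x)\ge d_1(x)>b_3$. For $\chi=1$ this gives $T(x)=\lambda(\hat\theta(x))$, and (c) follows.
\end{proof}

\section{Proof of Proposition~\ref{block}}\label{secblock}

We first reverse an arbitrary compact set that avoids the skeleta $r_kY$. Then we choose the set.

\begin{lemma}\label{general}
Let $K\ne\emptyset$ be a compact set on which $d_2\ge\frac1{16}$ and $d_k>0$ for all $k$. Put $u=\dist(\cdot,K)$ and
$$\Lambda_k=\max\Big\{1,\max_{0\le i\le k}\frac{r_i}{u+d_i}\Big\},\qquad\Lambda=\sup_k\Lambda_k,\qquad L_k=\sup_{\R^n}\Lambda_k<\infty.$$
There is a homeomorphism $\Phi$ of $\R^n$ which reverses $K$ and has the following properties, with $C=C(n)$:
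\begin{itemize}
\item[(a)] $\Phi=\id$ on $\{u\ge C\}$,
\item[(b)] outside $K$, $\Phi$ is locally bi-Lipschitz and $|D\Phi|\le C\Lambda$ a.e.,
\item[(c)] $|\Phi^{\pm1}(x)-\Phi^{\pm1}(y)|\le C(L_k|x-y|+r_k)$ for all $x,y$ and $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. The squeezing maps.} We will fix a large $M=M(n)\geq 1$ and then a small $\eps=\eps(n)\le1/(100M)$. Consider the functions
\begin{gather*}
t_k=\frac{\eps r_k}{8\Lambda_k}=\frac\eps8\min\Big\{r_k,\ \min_{i\le k}2^{i-k}(u+d_i)\Big\},\\
\omega_k=\max\{4t_k,\min\{\eps u,r_k/8\}\},\\
\tilde\omega_k=\max\{4t_{k+1},\min\{\eps u,r_k/8\}\}.
\end{gather*}
The function $t_k$ is positive and $\eps/4$-Lipschitz, and $t_{k+1}\le t_k/2$. Define
\begin{align*}
r_kb^k&=\omega_k-(3t_{k+1},\,2t_{k+1},\,3t_{k+2},\,2t_{k+2}),\\
r_k\tilde b^k&=\tilde\omega_k-(3t_{k+1},\,2t_{k+1},\,3t_{k+2},\,2t_{k+2},\,3t_{k+3},\,2t_{k+3}),
\end{align*}
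where the subtraction is entrywise. The right-hand sides are $2\eps$-Lipschitz. Both $b^k$ and $\tilde b^k$ are increasing sequences in $(0,\frac18]$, with $\gap b^k\ge t_{k+2}/r_k$ and $\gap\tilde b^k\ge t_{k+3}/r_k$. Let $\chi_k=1-s_{[6M,7M]}(u/r_k)$, with $s_I$ as in the proof of Lemma~\ref{trans}, and put
$$\Psi_k(x)=\theta^{[k]}_{b^k(x)}(x),\qquad H_k(x)=H^{[k]}_{\tilde b^k(x),\chi_k(x)}(x).$$

For large $M$ and small $\eps$, Lemma~\ref{freeze} applies in the variable $x/r_k$, by \eqref{slopes} and Lemma~\ref{trans}(a). So $\Psi_k$ and $H_k$ are homeomorphisms of $\R^n$ with $C$-Lipschitz inverses, and
\begin{equation}\label{Hlip}
|H_k(x)-H_k(y)|\le C\Lambda_{k+3}(x)|x-y|.
\end{equation}
Since $\Lambda_2\le16$, the map $\Psi_0$ is $C$-bi-Lipschitz.

Let $V_k=\Psi_k^{-1}(r_kU)$, and let $R_k=\Psi_k^{-1}\rho^{[k]}\Psi_k$. This is an involution of $V_k$. The maps $\Psi_k$, $H_k$ and $\rho^{[k]}$ move points by at most $Cr_k$, with $C$ independent of $M$ and $\eps$. So we may assume that $R_k$ and $H_k^{-1}\rho^{[k]}H_k$ move points by at most $Mr_k$. Put
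$$S_k=V_k\cap\{u<7Mr_k\},\qquad A_k=V_k\cap\{u<10Mr_k\}.$$
We claim that
\begin{gather}
K\subset S_k,\qquad H_k=\Psi_k\ \text{ outside }S_k,\label{H1}\\
H_k=\Gamma^{[k]}\circ\Psi_{k+1}\ \text{ on }V_{k+1}\cap\{u\le6Mr_k\}.\label{H2}
\end{gather}

Suppose that $\omega_k\ne\tilde\omega_k$ at $x$, as is the case for $x\in K$. At this point $\eps u<4t_k=\omega_k$, so $u<r_k$. Moreover $8t_k\le\eps(u+d_k)<4t_k+d_k$, so $d_k>\omega_k$. By \eqref{dtheta}, $d_k(\Psi_k(x))>a_3r_k$, and therefore $x\in S_k$. Thus $K\subset S_k$, and outside $S_k$ the first four entries of $\tilde b^k$ form $b^k$. Now \eqref{H1} follows from Lemma~\ref{trans}(b).

If $u\le6Mr_k$, then $\chi_k=1$ and $\eps u\le r_{k+1}/8$, so $\tilde\omega_k=\omega_{k+1}$. The last four entries of $2\tilde b^k$ then form $b^{k+1}$, and Lemma~\ref{trans}(c) gives \eqref{H2}.

\smallskip
\emph{Step 2. The involutions.} Let $G_0$ be the extension of $R_0$ to a $C$-Lipschitz involution of $\overline{V_0}$. We construct continuous involutions $G_k$ of $\overline{V_0}$ such that
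\begin{equation}\label{ind}
A_k\subset A_0,\qquad G_k=R_k\ \text{ on }A_k.
\end{equation}
Assume \eqref{ind} for some $k$. By \eqref{H1}, the homeomorphism $B_k=\Psi_k^{-1}H_k$ is the identity outside $S_k$. It therefore preserves every set containing $S_k$. Put $G_{k+1}=B_k^{-1}G_kB_k$. Then
\begin{equation}\label{step}
G_{k+1}=H_k^{-1}\rho^{[k]}H_k\ \text{ on }A_k,\qquad G_{k+1}=G_k\ \text{ outside }A_k.
\end{equation}
The first formula follows from \eqref{ind}. For the second, note that $G_k(S_k)=R_k(S_k)\subset A_k$. Since $G_k$ is an involution, for $x\notin A_k$ neither $x$ nor $G_k(x)$ lies in $S_k$.

Now let $x\in A_{k+1}$ and $x'=R_{k+1}(x)$. Formula \eqref{H2} applies to both points. It gives $H_k(x)\in r_kU$, that is, $B_k(x)\in V_k$. Hence $x\in V_k$, and so $A_{k+1}\subset A_k$. By Lemma~\ref{model}(c),
$$\rho^{[k]}H_k(x)=\rho^{[k]}\Gamma^{[k]}\Psi_{k+1}(x)=\Gamma^{[k]}\rho^{[k+1]}\Psi_{k+1}(x)=H_k(x').$$
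Thus $G_{k+1}(x)=x'$ by \eqref{step}, which proves \eqref{ind} for $k+1$.

\smallskip
\emph{Step 3. The limit.} By \eqref{ind} and \eqref{step}, $|G_{k+1}-G_k|\le2Mr_k$. So the $G_k$ converge uniformly to a continuous involution $G$. All these maps equal $G_0$ outside $A_0$, in particular on $\partial V_0$. Therefore
$$\Phi_k=G_0G_k,\qquad\Phi=G_0G,$$
extended by the identity, are homeomorphisms of $\R^n$, and (a) holds.

Since $K\subset A_k$ for all $k$, \eqref{ind} shows that $G=\id$ on $K$. Hence $\Phi=G_0$ on $K$. The map $G_0$ is conjugate to $\rho$ by a bi-Lipschitz homeomorphism of $\R^n$, so its Jacobian is negative a.e. Thus $\Phi$ reverses $K$.

The maps $G_0$, $H_k^{-1}$ and $\rho^{[k]}$ are $C$-Lipschitz. So \eqref{Hlip} and \eqref{step} give
$$|\Phi_{k+1}(x)-\Phi_{k+1}(y)|\le C\Lambda_{k+3}(x)|x-y|\quad\text{for }x,y\in A_k,$$
while $\Phi_{k+1}=\Phi_k$ outside $A_k$. Start from $\Phi_0=\id$ and use induction and gluing. With one constant $C$ for all $k$ we get $\Lip\Phi_k\le CL_{k+2}$. At density points of $A_k$ and of its complement, the same induction gives $|D\Phi_k|\le C\Lambda_{k+2}$ a.e.

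Also $|\Phi-\Phi_k|\le Cr_k$, and $\Phi=\Phi_k$ on $\{u\ge10Mr_k\}$. Finally, on $\overline{V_0}$ we have $\Phi_k^{-1}=G_0\Phi_kG_0$ and $\Phi^{-1}=G_0\Phi G_0$. By gluing, the inverses therefore satisfy the same continuity estimates. This proves (b), and comparison with $\Phi_{k-2}$ proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
We may assume that $\phi(1)=1$. For a small $\kappa\in(0,\frac14]$ and a positive integer $N$ put
\begin{gather*}
\sigma_2=\tfrac1{16},\qquad\sigma_k=\kappa\,\phi^{-1}(r_k)\ \ (k\ge3),\qquad\delta_k=\sigma_k/r_k,\\
O_k=\{d_k<\sigma_k\},\qquad K=[0,N]^n\setminus\bigcup_{k\ge2}O_k.
\end{gather*}
By Lemma~\ref{moduli}(a), the $\delta_k$ are nonincreasing, and $\sum_{k\ge3}\delta_k^{m-p}\to0$ as $\kappa\to0$. For each cube $q$ of the unit grid, $|q\setminus O_2|\ge2^{-n}$ and $|q\cap O_k|\le C\delta_k^m$. So $|K|>0$ for small $\kappa$.

Let $\Phi$ be given by Lemma~\ref{general}. Fix an integer $C_0=C_0(n)\ge5$ such that $\Phi$ is the identity outside a compact subset of the interior of $Q'=[-C_0,N+C_0]^n$.

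Since $u+d_k\ge\sigma_k$, we have $L_k\le4/\delta_k$ for $k\ge2$. If $\sigma_{k+1}<t\le\sigma_k$, then by concavity
$$L_kt+r_k\le5r_k=10\,\phi(\sigma_{k+1}/\kappa)\le10\,\phi(t)/\kappa.$$
Lemma~\ref{general}(c) now shows that $\Phi^{\pm1}\in C^\phi$ on $Q'$. If $p=0$, it only remains to rescale $Q'$ to $Q$.

Let $1\le p<m$. We claim that for every cube $q$ of the unit grid
\begin{equation}\label{energy}
\int_{q\cap O_i}\Lambda^p\le C_p\,\delta_i^{m-p},\qquad\text{and}\qquad\int_q\Lambda^p\le C_p\ \text{ if }q\not\subset[0,N]^n.
\end{equation}
Here and below $C_p$ depends only on $n$ and $p$.

Let $T\ge4/\delta_i$, $x\in O_i$ and $\Lambda(x)>T$. Then $u(x)+d_j(x)<r_j/T$ for some $j>i$. In particular $0<\sigma_i-d_i(x)<r_j/T$. So for one coordinate $x_l$, the number $\dist(x_l,r_i\Z)$ is within $r_j/T$ of $\sigma_i$. Since $d_j(x)<r_j/T$, at least $m-1$ other coordinates are within $r_j/T$ of $r_j\Z$. Hence
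$$|q\cap O_i\cap\{\Lambda>T\}|\le C\sum_{j>i}\frac{r_j}{Tr_i}\cdot\frac1{T^{m-1}}\le CT^{-m}.$$
Integrating in $T$, and using $|q\cap O_i|\le C\delta_i^m$ for smaller $T$, gives the first estimate in \eqref{energy}. If $q\not\subset[0,N]^n$, $x\in q$ and $u(x)<r_j/T$, then one coordinate of $x$ is within $r_j/T$ of $0$ or $N$. The same count gives $|q\cap\{\Lambda>T\}|\le CT^{-m}$ for all $T\ge1$, and the second estimate follows.

Thus $D\Phi\in L^p(Q'\setminus K)$. To see that $\Phi\in W^{1,p}(Q')$, let $f$ be a component of $\Phi-G_0$ in $V_0$. It is continuous and vanishes on $K$. So the truncations $(|f|-s)_+\operatorname{sgn}f$ are locally Lipschitz in $V_0$. As $s\to0$ they converge uniformly to $f$, and their gradients converge in $L^p$ by dominated convergence.

It remains to make the energy outside $K$ small. The main contribution comes from $O_2$, and we shrink this set in the domain. For $0<\alpha<\frac1{16}$, let $\xi$ be the odd homeomorphism of $\R$ with $\xi(t+\frac14)=\xi(t)+\frac14$ and $\xi(\alpha)=\frac1{16}$ which is affine on $[0,\alpha]$ and on $[\alpha,\frac18]$. Let it act coordinatewise, and put
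$$\Xi=(1-\chi)\id+\chi\,\xi,\qquad\chi=\big(1-\tfrac14\dist(\cdot,[0,N]^n)\big)_+.$$
The slopes of $\xi$ lie in $[\frac12,\frac1{16\alpha}]$. By Lemma~\ref{freeze}, $\Xi$ is a homeomorphism with $\Lip\Xi\le1/\alpha$ and $\Lip\Xi^{-1}\le4$. It is the identity near $\partial Q'$ and outside $Q'$, and $\Xi^{-1}=\xi^{-1}$ on $[0,N]^n$. On $O_2\cap[0,N]^n$ at least $m$ of the slopes of $\xi^{-1}$ equal $16\alpha$, so $J_{\Xi^{-1}}\le C\alpha^m$ there.

The map $\Phi\circ\Xi$ reverses $\Xi^{-1}(K)$ and keeps all the other properties proved above. A change of variables and \eqref{energy} give
$$\frac1{|Q'|}\int_{Q'\setminus\Xi^{-1}(K)}|D(\Phi\circ\Xi)|^p\le\frac{C_p}{\alpha^p}\Big(\alpha^m+\sum_{k\ge3}\delta_k^{m-p}+\frac1N\Big).$$
Since $p<m$, we can choose first $\alpha$, and then $\kappa$ and $N$, so that this is less than $\frac14$. Rescaling $Q'$ to $Q$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{sob}}\label{secmain}

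Let $p=0$ or $1\le p<m$. Clearly (b) implies (c). In this section the constants may depend on $p$, $\phi$ and the given mappings.

\subsection{The condition $I_{m-p}(\phi)<\infty$ implies (b)}
Take $\psi$ from Lemma~\ref{moduli}(b) with $q=m-p$. Let $\Phi$ and $K$ be given by Proposition~\ref{block} for $\psi$. Both $\Phi$ and $\Phi^{-1}$ have the property (N). Write $[f]=\sup|f(x)-f(y)|/\phi(|x-y|)$.

Starting with $F_0=\id$ and $K_0=\emptyset$, we construct homeomorphisms $F_j$ of $Q$, equal to the identity on $\partial Q$, and increasing compact sets $K_j\subset\operatorname{int}Q$. The set $K_j$ will be a finite union of sets reversed by $F_j$, and $F_j$ will be locally bi-Lipschitz in $\Omega_j=\operatorname{int}Q\setminus K_j$. We will also have $F_{j+1}=F_j$ on $K_j$ and
\begin{gather}
[F_{j+1}-F_j]+[F_{j+1}^{-1}-F_j^{-1}]\le2^{-j},\label{it1}\\
|\Omega_{j+1}|\le(1-c)|\Omega_j|,\qquad|F_{j+1}(\Omega_{j+1})|\le(1-c)|F_j(\Omega_j)|.\label{it2}
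\end{gather}
If $p\ge1$, then in addition $F_j\in W^{1,p}$, and $e_j=\int_{\Omega_j}|DF_j|^p$ will satisfy
\begin{equation}\label{it3}
e_{j+1}\le\tfrac12e_j,\qquad\int_{\Omega_j}|DF_{j+1}|^p\le Ce_j.
\end{equation}

Suppose that $F_j$ is given. Choose a finite union $E\subset\Omega_j$ of closed dyadic cubes which carries at least $\frac34$ of the integral over $\Omega_j$ of each of the functions $1$, $J_{F_j}$ and, if $p\ge1$, $|DF_j|^p$. The map $F_j$ is bi-Lipschitz on $E$, and its Jacobian is positive a.e.\ there.

For a large power of two $\nu$, divide $E$ into dyadic cubes of edge $1/\nu$. Let $\Theta$ be the rescaled copy of $\Phi$ in each of them, and the identity outside $E$. Put $F_{j+1}=F_j\circ\Theta$, and let $K_{j+1}$ be the union of $K_j$ and the rescaled copies of $K$. Then $F_{j+1}$ reverses each of these copies and is locally bi-Lipschitz in $\Omega_{j+1}$. If $f$ is a Lipschitz extension of $F_j|_E$, then
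$$F_{j+1}-F_j=f\circ\Theta-f,\qquad F_{j+1}^{-1}-F_j^{-1}=(\Theta^{-1}-\id)\circ F_j^{-1}.$$
The first formula shows that $F_{j+1}\in W^{1,p}$ if $p\ge1$.

We have $\psi(\nu t)/\nu\le\psi(t)$, and $\Theta^{\pm1}-\id$ vanish on the boundaries of the small cubes. So these two maps have modulus of continuity $C\psi$, uniformly in $\nu$. The second difference above vanishes outside $F_j(E)$, and $F_j^{-1}$ is Lipschitz on $F_j(E)$. By gluing, both differences vary by at most $C_j\min\{\psi(t),1/\nu\}$ over a distance $t$, with $C_j$ independent of $\nu$. Since $\psi=o(\phi)$, \eqref{it1} holds for large $\nu$.

Next we use the Riemann--Lebesgue lemma. If $g$ is bounded and $w\in L^1(Q)$ is extended periodically, then
$$\int_Eg(y)w(\nu y)\,dy\to\int_Eg\cdot\int_Qw\qquad\text{as }\nu\to\infty.$$
With $g=J_{F_j}$ and $w=\mathbf 1_{\Phi(K)}$ we get $|F_{j+1}(K_{j+1}\setminus K_j)|\to|\Phi(K)|\,|F_j(E)|$. Also $|K_{j+1}\setminus K_j|=|K||E|$. So \eqref{it2} holds for large $\nu$, with $c=\frac12\min\{|K|,|\Phi(K)|\}$.

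If $p\ge1$, let $w$ be the density of the image under $\Phi$ of the measure $\mathbf 1_{Q\setminus K}|D\Phi|^p\,dx$. Then $\int_Qw<\frac14$. For large $\nu$ the chain rule gives
$$\int_{E\setminus K_{j+1}}|DF_{j+1}|^p\le\int_E|DF_j(y)|^pw(\nu y)\,dy\le\tfrac14e_j.$$
The set $\Omega_j\setminus E$ contributes at most $\frac14e_j$ to $e_{j+1}$, so the first inequality in \eqref{it3} holds. The second follows in the same way from the measure $|D\Phi|^p\,dx$. This completes the construction.

By \eqref{it1}, $F_j$ and $F_j^{-1}$ converge uniformly to mutually inverse maps $F,F^{-1}\in C^\phi$. We have $F=\id$ on $\partial Q$ and $F=F_j$ on $K_j$. By \eqref{it2}, both $\bigcup_jK_j$ and its image have full measure in $Q$. This union consists of countably many sets reversed by $F$. Hence $F$ is approximately differentiable with $J_F<0$ a.e., and $F$ and $F^{-1}$ have the property (N). If $p\ge1$, then \eqref{it3} gives $\int_Q|DF_{j+1}-DF_j|^p\le C2^{-j}$, so $F\in W^{1,p}$. \qed

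\subsection{Condition (c) implies $I_{m-p}(\phi)<\infty$}
We use Whitney's theorem \cite[Theorem 3.1.16]{Fed}: a map that is approximately differentiable on a measurable set agrees there with a $C^1$ map of $\R^n$, apart from a subset of arbitrarily small measure. The two derivatives agree at density points of the coincidence set. Thus there are $g\in C^1$, a compact set $K$ with $|K|>0$, and $\gamma>0$ such that
$$F(x)=g(x),\qquad J_g(x)<0,\qquad|Dg(x)y|\ge3\gamma|y|$$
for all $x\in K$ and $y\in\R^n$. Let $v=|F-g|$ on a relatively compact open neighborhood $\Omega'$ of $K$ in the domain of $F$. Then $v\in C^\phi$, and $v\in W^{1,p}$ if $p\ge1$.

Let $\Sigma$ be the $m$-skeleton of the unit grid in $[-2,2]^n$. It is connected and contains $0$. Since $n-m-1\le m$, it also contains the spheres
\begin{align*}
S_1&=\partial\big([-1,1]^{m+1}\big)\times\{0\}^{n-m-1},\\
S_2&=\{0\}^m\times\partial\big([0,2]\times[-1,1]^{n-m-1}\big).
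\end{align*}
They are at distance $1$, and $S_2$ crosses the cube bounded by $S_1$ exactly once. So their linking number $\ell$ is $\pm1$. This number is the degree of $(y,z)\mapsto y-z$ as a map from $S_1\times S_2$ to $\R^n\setminus\{0\}$.

We claim that for all small $r$ and all $x\in K$,
\begin{equation}\label{link}
\max_{x+r\Sigma}v\ge\gamma r.
\end{equation}
Let $y\in x+rS_1$ and $z\in x+rS_2$. The nonvanishing homotopy
$$F(y+s(x-z))-F(z+s(x-z)),\qquad0\le s\le1,$$
joins $F(y)-F(z)$ to $F(x+y-z)-F(x)$. The latter map has degree $\ell$, because $F$ preserves orientation. If \eqref{link} fails and $r$ is small, uniformly in $x$, then
$$|F(y)-F(z)-Dg(x)(y-z)|<3\gamma r\le|Dg(x)(y-z)|.$$
So $F(y)-F(z)$ has the same degree as $Dg(x)(y-z)$, namely $-\ell$. This contradiction proves \eqref{link}.

Let $v_r=\min\{\max\{v,\gamma r/2\},\gamma r\}$. By \eqref{link} and $v(x)=0$, it takes every value of $[\gamma r/2,\gamma r]$ on $x+r\Sigma$. So on one of the $m$-cubes $q$ of $x+r\Sigma$ its oscillation is at least $8cr$, with $c=c(n,\gamma)$.

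Put $s_k=\phi^{-1}(r_k)$ and $r=Ar_k$. Fix $A$ so large that, for all large $k$, we have $s_k\le r$ and $v$ varies by at most $cr$ over distances at most $s_k$. The sets
$$D_k=\{y\in\Omega':\ \gamma Ar_k/2<v(y)<\gamma Ar_k\}$$
are pairwise disjoint. We show that for a.e.\ $x\in K$
\begin{equation}\label{slice}
\int_{(x+r\Sigma)\cap D_k}|\nabla v|^p\,d\mathcal H^m\ge c'r^ps_k^{m-p},
\end{equation}
where $|\nabla v|^0$ means $1$.

For $p=0$, take a point of $q$ at which $v_r$ equals the midpoint of its range on $q$. The $s_k$-neighborhood of this point in $q$ lies in $D_k$ and has measure at least $s_k^m$.

For $p\ge1$, consider the $s_k$-neighborhoods of the extreme points of $v_r$ on $q$. They show that, for every constant $a$, we have $|v_r-a|\ge3cr$ on a subset of $q$ of measure at least $s_k^m$. For a.e.\ $x$, the restrictions of $v_r$ to the cubes of $x+r\Sigma$ belong to $W^{1,p}$, with gradient bounded by $|\nabla v|\mathbf 1_{D_k}$. Now \eqref{slice} follows from the scale invariant Sobolev--Poincar\'e inequality
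$$\inf_a\|v_r-a\|_{L^{mp/(m-p)}(q)}\le C\|\nabla v_r\|_{L^p(q)}.$$

Finally, integrate \eqref{slice} over $x\in K$. Since $\mathcal H^m(r\Sigma)=Cr^m$, Fubini's theorem gives
$$|K|\Big(\frac{s_k}{r_k}\Big)^{m-p}\le C\int_{D_k}|\nabla v|^p.$$
The right-hand sides are summable, because the $D_k$ are disjoint. By Lemma~\ref{moduli}(a), $I_{m-p}(\phi)<\infty$. \qed

\end{document}
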